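\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\bk}{\backslash}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\vep}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
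\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal equidistribution of shears]{Optimal equidistribution of shears\\ for arbitrary Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer and Kontorovich proved that shears of a cuspidal geodesic ray on a geometrically finite hyperbolic surface equidistribute, after regularization, with a power saving. We find the asymptotic expansion up to an error $O(T^{-1/2})$, in finite and infinite volume, and determine the best possible exponent in their theorem. We then drop geometric finiteness. For every non-elementary Fuchsian group with a cusp we obtain an asymptotic formula with bounded error, and we show by example that the bounded term need not converge. If the critical exponent $\delta$ is less than $1$, the shears converge at the optimal rate $T^{\delta-1}$.
\end{abstract}
\maketitle
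\tableofcontents

\section{Introduction}

This paper determines how fast shears of cuspidal geodesic rays equidistribute. Kelmer and Kontorovich \cite{KK18} established a rate $T^{-\eta}$ for finitely generated groups, with an exponent coming from bounds on Fourier coefficients. We use instead a wave equation satisfied by the shears. It gives the optimal exponent, and all the terms larger than $T^{-1/2}$, with no arithmetic input.

The method also applies to infinitely generated groups. For these, the size of the main term is decided by the convergence or divergence of the Eisenstein series at $s=1$, and no longer by the volume. In the divergent case the secondary term of \cite{KK18} survives as a bounded quantity, but it may fail to have a limit.

\subsection{Statements of the Theorems}

Let $G=\PSL_2(\R)$, $K=\mathrm{PSO}(2)$, and
\[
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a_y=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
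\mathfrak s_T=a_{1/\sqrt{T^2+1}}\,n_T .
\]
Let $\G<G$ be a non-elementary discrete group containing a parabolic element, and put $M=\G\bk\bH$. The critical exponent $\delta$ of $\G$ lies in $(1/2,1]$ by \cite{Bea68}. Fix $\bx_0\in\G\bk G$ whose forward geodesic ends in a cusp. The {\bf shear} of this ray at time $T$ carries the measure
\[
\mu_T(\Psi):=\int_1^\infty\Psi(\bx_0a_y\mathfrak s_T)\,\frac{dy}y .
\]
We take $T\ge2$; negative $T$ is handled by reflection. After a conjugation, $\bx_0$ is the identity coset and the cusp is $\infty$, with stabilizer $\G_\infty=\langle n_\omega\rangle$, $\omega>0$. Set
\[
\Psi^N(g):=\frac1\omega\int_0^\omega\Psi(n_xg)\,dx,\qquad
E(z,s):=\frac1\omega\sum_{\gamma\in\G_\infty\bk\G}(\Im\gamma z)^s .
\]
Let $\mu$ be the Haar probability measure on $\G\bk G$ if $\G$ is a lattice, and let $\mu=0$ otherwise. The Eisenstein distributions of \cite{KK18} can be written as
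\begin{equation}\label{eq:Eis}
\mu_{Eis}(\Psi):=\int_0^\infty\Psi^N(a_y)\frac{dy}y,\qquad
\mu_{\widetilde{Eis}}(\Psi):=\int_0^\infty\Big(\Psi^N(a_y)-\mu(\Psi)\bo_{\{y<1\}}\Big)\frac{dy}y .
\end{equation}
They are, respectively, the value and the constant Laurent coefficient at $s=1$ of $\int_0^\infty\Psi^N(a_y)y^{s-2}dy$. For $K$-invariant $\Psi$, this integral is $\int_M\Psi\,E(\cdot,s)$.

When $\G$ is finitely generated, the Laplacian on $M$ has finitely many eigenvalues below $1/4$. We write the distinct ones as $s_j(1-s_j)$, with
\[
\delta=s_0>s_1>\dots>s_J>1/2 .
\]
A finitely generated group of infinite covolume is called {\bf thin}.

\begin{thm}\label{thm:main}
Let $\G$ be finitely generated. There are distributions $\nu_j,\nu_*$ and a weighted Sobolev norm $\cS$, given in \eqref{eq:cS}, such that the following holds for all $\Psi\in C_c^\infty(\G\bk G)$.

{\bf Lattice Case:}
\begin{equation}\label{eq:lat}
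\mu_T(\Psi)=\mu(\Psi)\log T+\mu_{\widetilde{Eis}}(\Psi)+\sum_{j=1}^J\nu_j(\Psi)T^{s_j-1}+\nu_*(\Psi)\frac{\log T}{\sqrt T}+O\Big(\frac{\cS(\Psi)}{\sqrt T}\Big),
\end{equation}
and $\nu_*=0$ unless $1/4$ is an eigenvalue on $L^2(M)$.

{\bf Thin Case:}
\begin{equation}\label{eq:thin}
\mu_T(\Psi)=\mu_{Eis}(\Psi)+\sum_{j=0}^J\nu_j(\Psi)T^{s_j-1}+O\Big(\frac{\cS(\Psi)}{\sqrt T}\Big).
\end{equation}
\end{thm}

For a general group, the role of $\log T$ is played by a partial sum of $E(i,1)$,
\[
\cE(T):=\frac1\omega\sum_{\substack{\gamma\in\G_\infty\bk\G\\ \Im\gamma i>1/T}}\Im\gamma i .
\]
We normalize Haar measure by $dg=y^{-2}dx\,dy\,dk$ for $g=n_xa_yk$, with $K$ of mass one. We write $\cS_k$ for the $L^2$ Sobolev norm of order $k$.

\begin{thm}\label{thm:all}
Let $\G$ be any non-elementary discrete group with a cusp, and let $\Psi\in C_c^\infty(\G\bk G)$. Then
\begin{equation}\label{eq:all}
\mu_T(\Psi)=\cE(T)\int_{\G\bk G}\Psi\,dg+O_\Psi(1).
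\end{equation}
If $E(i,1)<\infty$, then $\mu_T(\Psi)\to\mu_{Eis}(\Psi)$. If moreover $\delta<1$, then
\begin{equation}\label{eq:delta}
|\mu_T(\Psi)-\mu_{Eis}(\Psi)|\ll\frac{\cS_7(\Psi)}{(1-\delta)(2\delta-1)^2}\,T^{\delta-1},
\end{equation}
with an implied constant depending only on $\omega$.
\end{thm}

To show that these estimates are sharp, we slide the starting point along the geodesic, replacing $\bx_0$ by $\bx_0a_\xi$ with $\xi>0$. This does not change $\mu_{Eis}$.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}
\item Let $\G$ be any lattice with a cusp. For a residual set of $\xi$, the distributions $\nu_1,\dots,\nu_J$ are all non-zero, and for every $\vep>0$ there is a $\Psi\in C_c^\infty(M)$ for which the remainder in \eqref{eq:lat} is not $O(T^{-1/2-\vep})$.
\item Suppose that $E(i,1)<\infty$, and let $\Psi\in C_c^\infty(M)$ be non-negative and non-zero. For all $\xi$ outside an interval of length $\omega$, there is no $\eta>1-\delta$ with $\mu_T(\Psi)=\mu_{Eis}(\Psi)+O(T^{-\eta})$.
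\item There are an infinitely generated group $\G$, a cuspidal ray, and a function $\Psi\in C_c^\infty(M)$ of integral zero, such that $\mu_T(\Psi)$ has no limit.
\end{enumerate}
\end{thm}

\begin{rmk}
The best exponent $\eta$ valid for all cuspidal rays in the main theorem of \cite{KK18} is thus known for every group. It is $1-\delta$ in the thin case, and $1-s_1$ for a lattice with $J\ge1$. It is $1/2$ for all other lattices, up to a logarithm if $1/4$ is an eigenvalue. Part (3) shows that no choice of normalizing function turns the $O(1)$ in \eqref{eq:all} into a convergent term for all $\G$. We make no claim that the last remainder in \eqref{eq:thin} is optimal.
\end{rmk}

\begin{rmk}
For lattices, Oh and Shah \cite{OS14} found the term $\mu(\Psi)\log T$ with a bounded error. The Eisenstein terms and the power saving, in both the lattice and thin cases, are due to Kelmer and Kontorovich \cite{KK18}, who later derived explicit exponents from the spectral theory of automorphic forms \cite{KK20}. Zhang \cite{Zha26} has recently obtained a power saving over number fields from mixing. Expansions like those in Theorem \ref{thm:main} are known for closed horocycles on finite-area surfaces \cite{Sar81}, and for bounded arcs on compact surfaces \cite{BF14,CR,Cor24}. For closed horocycles in the thin case, see \cite{LO}.
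\end{rmk}

\begin{rmk}
For $\G=\PSL_2(\Z)$ we have $J=0$ and $\nu_*=0$. Our proof allows $\Psi=|f|^2y^k$, with $f$ a holomorphic cusp form of weight $k$. Hence the weighted second moment formula for $L(f,s)$ in \cite[\S1.2]{KK18} holds with error $O(T^{-1/2})$. The exponents indicated there are $16/39-\vep$, and $1/2-\vep$ under the Ramanujan conjecture. Such moments can also be treated by shifted convolutions, as in \cite{Goo86}; here the exponent follows from equidistribution alone.
\end{rmk}

\subsection{Outline of the Proofs and Paper}

As in \cite{KK18}, we split $\mu_T$ into an integral of the constant term over a strip, and a remainder. The Casimir operator turns each part into a solution of a wave equation in the variable $t=\log T$. This use of the Casimir operator goes back to Ratner \cite{Rat87} and Burger \cite{Bur90}; see \cite{Str13,Edw19,CR,Cor24} for later developments.

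Three further points need attention here. The forcing term is evaluated along a geodesic which may go arbitrarily deep into the cusps (Lemma \ref{lem:source}). The wave propagator is not uniformly bounded at the bottom of the continuous spectrum (Lemma \ref{lem:threshold}). Finally, for general $\G$ no continuation of $E(z,s)$ is available, and we replace it by a gradient estimate for its partial sums (Lemma \ref{lem:grad}).

Section \ref{sec:prelim} collects background. Theorems \ref{thm:main}, \ref{thm:all} and \ref{thm:sharp} are proved in Sections \ref{sec:main}, \ref{sec:all} and \ref{sec:sharp}, respectively.

\subsection{Notation}

Implied constants may always depend on $\omega$. In statements that assume finite generation they may also depend on the conjugated group $\G$, and hence on $\bx_0$. Functions on $\bH$ are identified with right-$K$-invariant functions on $G$. We write $d(\cdot,\cdot)$ for hyperbolic distance and $dz=y^{-2}dx\,dy$.

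\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic Geometry}\label{sec:geom}

By Shimizu's lemma, $\Im\gamma z\le\omega^2/\Im z$ for $\gamma\notin\G_\infty$. So the horoballs $\gamma^{-1}\{\Im z>\omega\}$, $\gamma\in\G_\infty\bk\G$, are disjoint. If $\Im\gamma z>y$ and $y\le\omega$, the corresponding horoball contains a unit disk lying within distance $\log(\omega/y)+2$ of $z$. Comparing areas gives, uniformly in $z$,
\begin{equation}\label{eq:count}
\#\{\gamma\in\G_\infty\bk\G:\Im\gamma z>y\}\ll1+1/y .
\end{equation}
For fixed $s>1/2$ and bounded $\Im z$, we have $\sum_{k\in\Z}e^{-sd(z+k\omega,i)}\asymp(\Im z)^s$. Hence the series $E(z,s)$ converges for $s>\delta$, and diverges at every $z$ for $1/2<s<\delta$.

Define the $\G$-invariant functions
\[
m(z):=\#\{\gamma\in\G:d(\gamma z,z)\le1\},\qquad D(z):=d(z,\G i),\qquad W:=m^{1/2}+e^{D/4}.
\]
If $d(\gamma z,z)\le1$, then $\gamma w$ lies in the disk of radius $d(z,w)+1$ about $z$. This disk is covered by $O(e^{d(z,w)})$ sets of diameter one, and each contains $\gamma w$ for at most $m(w)$ elements $\gamma$. Also $m\ll1$ on the line $\Im z=e\omega$, by Shimizu's lemma. Therefore
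\begin{equation}\label{eq:W}
m(z)\ll e^{d(z,w)}m(w),\qquad W(x+iy)\ll y^{1/2}+y^{-1/2}.
\end{equation}

Suppose now that $\G$ is finitely generated. Fix a $\G$-invariant family of {\bf cusp horoballs} $\sigma\{y>1\}$, $\sigma\in G$, one at each parabolic fixed point. We choose them at mutual distance at least $1$ and not containing $1+i$. Outside them $m\ll1$. Inside them $m(\sigma z)\asymp y$ and $D(\sigma z)\le\log y+O(1)$, so $W(\sigma z)\asymp y^{1/2}$. In particular $W$ is integrable over the cusps of $M$. It follows that
\begin{equation}\label{eq:Wavg}
\int_0^\omega W(x+iy)\,dx\ll y\int_{[0,\omega]\times[y,2y]}W\,dz\ll y^{-1/4}\qquad(0<y\le1).
\end{equation}
Indeed, $W\ll y^{-1/4}$ on the part of the rectangle outside the cusp horoballs, and by \eqref{eq:count} the rectangle covers each point of $M$ only $O(1/y)$ times.

\subsection{Spectral Theory}

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$. We use the following known facts.

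\begin{itemize}
\item[(S1)] For every $\G$, the spectrum of $\Delta$ on $L^2(M)$ lies in $[\delta(1-\delta),\infty)$ \cite{Sul87}. Harmonic functions in $L^2(M)$ are constant.

\item[(S2)] Let $\G$ be finitely generated. The spectrum below $1/4$ consists of finitely many eigenvalues, and in the thin case there are no other eigenvalues. The resolvent $R(s)=(\Delta-s(1-s))^{-1}$ continues meromorphically from $\Re s>1$ to $\Re s>1/4$, as a family of bounded operators $e^{-D/4}L^2(M)\to e^{D/4}L^2(M)$. See \cite{LP82,GM12} and \cite[Chs.~6--7]{Bor16}. Groups with torsion are handled by passing to a torsion-free normal subgroup of finite index.

\item[(S3)] If $\G$ is a lattice, then for each $\vep>0$ the resolvent has a non-real pole with $\Re s>1/2-\vep$. Indeed, the spectral parameters of cusp forms and the poles of the scattering determinant are poles of the continued resolvent. By results of Selberg, those with $|\Im s|\le U$ number $\gg U^2$ for large $U$, while the sum of $|\Re s-1/2|$ over them is $O(U\log U)$ \cite{Sel90,Mul92}.

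\item[(S4)] Let $P(z,\zeta)=y/|z-\zeta|^2$ and $\Re s>0$. If $\Delta\phi=s(1-s)\phi$ on $\bH$ and $|\phi(z)|\ll e^{Cd(z,i)}$ for some $C$, then $\phi(z)$ is the value on $\zeta\mapsto((1+\zeta^2)P(z,\zeta))^s$ of a unique distribution on the circle $\R\cup\{\infty\}$ \cite{Hel84,Lew78}. By uniqueness, if $\phi$ is $\G$-invariant then so is the support of this distribution.
\end{itemize}

\subsection{Algebra}

We regard
\[
H=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
as left-invariant vector fields, and write $\sD$ for a monomial in them. The Laplacian extends to the Casimir operator, and we put
\[
\Delta=-(H^2-H+XY),\qquad L:=\Delta-1/4 .
\]
Let $k_\theta=\exp\theta(X-Y)$. A function has {\bf type} $n$ if $\Phi(gk_\theta)=e^{2in\theta}\Phi(g)$. The operators
\begin{equation}\label{eq:raise}
E^\pm:=2H\pm i(X+Y)=2H\pm2iX\mp i(X-Y)
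\end{equation}
take type $n$ to type $n\pm1$.

If $\sigma\infty$ is a cusp and $\Phi\in C^\infty(\G\bk G)$, let $\Phi^\sigma$ be the constant term there, that is, the mean of the periodic function $x\mapsto\Phi(\sigma n_x\sigma^{-1}g)$. Thus $\Phi^e=\Phi^N$. Taking constant terms commutes with every $\sD$. In the coordinates $g=\sigma n_xa_yk$ we have $\partial_x=y^{-1}\Ad(k^{-1})X$, whence
\begin{equation}\label{eq:cusp}
|\Phi-\Phi^\sigma|(g)\ll y^{-1}\max_{\ord\sD=1}\sup_{x'}|\sD\Phi(\sigma n_{x'}a_yk)|,\qquad \Delta\Phi^\sigma=-y^2\partial_y^2\Phi^\sigma .
\end{equation}
The implied constant depends only on the period in $x$.

\subsection{Representation Theory}

By the classification of the unitary dual of $G$,
\[
L^2(\G\bk G)=\cH_{sph}\oplus\bigoplus_{\ell\ge1}\cD_\ell .
\]
Here $\cH_{sph}$ is generated by the $K$-fixed vectors, and $\Delta$ has the same spectrum and eigenvalues on it as on $L^2(M)$. The space $\cD_\ell$ is a sum of discrete series. It has no $K$-fixed vectors, and $L=-(\ell-1/2)^2$ on it. Set
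\[
\cS_k(\Phi):=\sum_{\ord\sD\le k}\|\sD\Phi\|_2,\qquad
|\Phi|_k:=\max_{\ord\sD\le k}\ \sup_g\frac{|\sD\Phi(g)|}{W(g)},
\]
and call $\Phi$ a {\bf smooth vector} if every $\cS_k(\Phi)$ is finite. A bounded Borel function $\psi$ of $L$ commutes with $G$, so $\cS_k(\psi(L)\Phi)\le\|\psi\|_\infty\cS_k(\Phi)$. The disk of radius $1/2$ about $z$ maps to $M$ with multiplicity at most $m(z)$. So the local Sobolev inequality in dimension three gives
\begin{equation}\label{eq:Sob}
|\Phi|_k\ll_k\cS_{k+2}(\Phi).
\end{equation}
The norm in Theorem \ref{thm:main} is
\begin{equation}\label{eq:cS}
\cS(\Psi):=\sum_{\ord\sD\le k_0}\|e^{D/4}\sD\Psi\|_2,
\end{equation}
where $k_0$ is a sufficiently large absolute constant. The proof of that theorem uses only that $e^{D/4}\sD\Psi\in L^2$ for all $\sD$, and that $\int_1^\infty|\Psi^N(a_y)|\,dy/y<\infty$.

\section{Equidistribution of Shears}\label{sec:main}

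For a smooth vector $\Phi$, put $\Phi^\perp=\Phi-\Phi^N$. By \eqref{eq:W} for $y\le1$, and by \eqref{eq:W} and \eqref{eq:cusp} for $y\ge1$,
\begin{equation}\label{eq:perp}
|\Phi^\perp(n_xa_y)|\ll y^{-1/2}|\Phi|_1\qquad(y>0).
\end{equation}
We may therefore define, for $t\ge0$,
\[
f_\Phi(t):=\int_1^\infty\Phi^\perp(n_xa_{xe^{-t}})\frac{dx}x,\qquad h_\Phi(t):=\Phi^N(a_{e^{-t}}).
\]
Now $a_y\mathfrak s_T=n_xa_{x/T}$ with $x=yT/\sqrt{T^2+1}$. Moving the lower limit of integration to $x=1$ removes an interval of length $O(T^{-2})$. Hence, with $t=\log T$,
\begin{equation}\label{eq:split}
\mu_T(\Psi)=f_\Psi(t)+\mu_{T,\mathfrak S}(\Psi)+O(|\Psi|_0T^{-3/2}),
\end{equation}
where
\begin{equation}\label{eq:strip}
\mu_{T,\mathfrak S}(\Psi):=\int_{1/T}^\infty\Psi^N(a_y)\frac{dy}y=\int_1^\infty\Psi^N(a_y)\frac{dy}y+\int_0^th_\Psi(u)\,du
\end{equation}
is the strip measure of \cite{KK18}.

\subsection{Stage 1: The Wave Equation}

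In this stage $\G$ is arbitrary. The letter $\vf$ stands for either $f$ or $h$. Put
\[
b_\Phi(t):=\begin{cases}f_{H\Phi}(t)+\Phi^\perp(n_1a_{e^{-t}})&\text{if }\vf=f,\\0&\text{if }\vf=h,\end{cases}
\]
and
\[
F_\Phi(t):=e^{t/2}\vf_\Phi(t),\qquad Q_\Phi(t):=e^{-t/2}b_{Y\Phi}(t).
\]
From \eqref{eq:W} and \eqref{eq:perp} we have the a priori bounds
\begin{equation}\label{eq:apriori}
|\vf_\Phi(t)|\ll e^{t/2}|\Phi|_1,\qquad|b_\Phi(t)|\ll e^{t/2}|\Phi|_2,\qquad|Q_\Phi(t)|\ll|\Phi|_3 .
\end{equation}
On $\cH_{sph}$ we have $L\ge-1/4$, so the operators
\[
\sC(\tau):=\cos(\tau\sqrt L),\qquad\sS(\tau):=\sin(\tau\sqrt L)/\sqrt L
\]
are bounded there for each $\tau$.

\begin{lem}
For every smooth vector $\Phi$,
\begin{equation}\label{eq:ODE}
\vf_{H\Phi}=-\vf_\Phi',\qquad\vf_{X\Phi}=-e^{-t}b_\Phi,\qquad F_\Phi''+F_{L\Phi}=Q_\Phi .
\end{equation}
If $\Phi\in\cH_{sph}$, then
\begin{equation}\label{eq:Duh}
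F_\Phi(t)=F_{\sC(t)\Phi}(0)+F'_{\sS(t)\Phi}(0)+\int_0^tQ_{\sS(t-u)\Phi}(u)\,du .
\end{equation}
\end{lem}

\begin{proof}
The first identity follows by differentiating under the integral sign, which \eqref{eq:perp} permits. For the second, $h_{X\Phi}=0$ by periodicity, while
\[
x\frac d{dx}\Phi^\perp(n_xa_{xe^{-t}})=(e^tX\Phi+H\Phi)^\perp(n_xa_{xe^{-t}}).
\]
Integrating this against $dx/x$ over $[1,\infty)$ gives the claim for $f$; there is no boundary term at infinity, by \eqref{eq:perp}. The two identities yield
\[
\vf_{\Delta\Phi}=-\vf_\Phi''-\vf_\Phi'+e^{-t}b_{Y\Phi},
\]
which is equivalent to the third.

Finally, $\sC'=-L\sS$ and $\sS'=\sC$ in the topology of smooth vectors. By \eqref{eq:Sob}, \eqref{eq:apriori} and \eqref{eq:ODE}, the function $u\mapsto F_{\sC(t-u)\Phi}(u)+F'_{\sS(t-u)\Phi}(u)$ therefore has derivative $Q_{\sS(t-u)\Phi}(u)$. Integrate over $[0,t]$.
\end{proof}

\begin{lem}\label{lem:eigen}
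Let $\kappa>0$. On smooth vectors with $L\Phi=-\kappa^2\Phi$ there is a continuous linear functional $\alpha$ such that
\[
F_\Phi(t)=\alpha(\Phi)e^{\kappa t}+O\big((1+\kappa^{-2})|\Phi|_3\big).
\]
Moreover, $|F_\Phi(t)|\ll\cS_7(\Phi)$ for all smooth $\Phi\in\bigoplus_\ell\cD_\ell$.
\end{lem}

\begin{proof}
The equation $F''-\kappa^2F=Q_\Phi$ has the particular solution
\[
F_0(t)=-\frac1{2\kappa}\int_0^\infty e^{-\kappa|t-u|}Q_\Phi(u)\,du,
\]
with $|F_0|\ll\kappa^{-2}|\Phi|_3$ and $|F_0'|\ll\kappa^{-1}|\Phi|_3$. Thus $F_\Phi=F_0+\alpha e^{\kappa t}+\beta e^{-\kappa t}$. Comparing values and derivatives at $t=0$ gives $\alpha,\beta\ll(1+\kappa^{-2})|\Phi|_3$. This proves the first claim.

We next show that $\alpha$ vanishes on $\cD_\ell$. For $\ell\ge2$ we have $\kappa\ge3/2$, whereas $F_\Phi(t)=O(e^t)$ by \eqref{eq:apriori}. For $\ell=1$ we have $\alpha(\Phi)=\lim_{t\to\infty}\vf_\Phi(t)$. Then $\vf_\Phi'\to-\alpha(H\Phi)$, which forces $\alpha(H\Phi)=0$. Also $\alpha(X\Phi)=0$, by \eqref{eq:ODE} and \eqref{eq:apriori}. If $\Phi$ has type $n$, then \eqref{eq:raise} gives
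\[
\alpha(E^\pm\Phi)=\pm2n\,\alpha(\Phi).
\]
There are no non-zero vectors of type $0$ in $\cD_1$. By induction on $|n|$, the functional $\alpha$ vanishes on every type, and hence identically.

The components $\Phi_\ell\in\cD_\ell$ of a smooth vector $\Phi$ therefore satisfy
\[
|F_{\Phi_\ell}(t)|\ll\cS_5(\Phi_\ell)=(\ell-1/2)^{-2}\cS_5(L\Phi_\ell)\ll\ell^{-2}\cS_7(\Phi).
\]
Summing over $\ell$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:soft}
For every smooth vector $\Phi$, we have $f_\Phi(t)\to0$ and $h_\Phi(t)\to\mu(\Phi)$ as $t\to\infty$. If $\delta<1$, then
\[
|f_\Phi(t)|+|h_\Phi(t)|\ll(2\delta-1)^{-2}\cS_7(\Phi)e^{(\delta-1)t}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:eigen} we may assume $\Phi\in\cH_{sph}$. Suppose that $\Phi$ is spectrally supported where $\Delta\ge\theta(1-\theta)$, with $1/2<\theta\le1$, and put $\kappa=\theta-1/2$. On this part of the spectrum $|\sC(\tau)|\le e^{\kappa\tau}$ and $|\sS(\tau)|\le e^{\kappa\tau}/\kappa$ for $\tau\ge0$. So \eqref{eq:Duh}, \eqref{eq:apriori} and \eqref{eq:Sob} give
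\begin{equation}\label{eq:gap}
|\vf_\Phi(t)|\ll(2\theta-1)^{-2}\cS_5(\Phi)e^{(\theta-1)t}.
\end{equation}
By (S1) we may take $\theta=\delta$, which proves the second claim.

For the first, subtract the constant $\mu(\Phi)$. Then $\Phi$ and its derivatives are orthogonal to the kernel of $\Delta$ in $\cH_{sph}$. Hence $\Phi_\vep=\bo_{[0,\vep)}(\Delta)\Phi$ satisfies $\cS_5(\Phi_\vep)\to0$ as $\vep\to0$. Apply \eqref{eq:gap} to $\Phi_\vep$ with $\theta=1$, and to $\Phi-\Phi_\vep$ with some $\theta<1$. Let $t\to\infty$, and then $\vep\to0$.
\end{proof}

\subsection{Stage 2: Proof of Theorem \ref{thm:main}}

Now let $\G$ be finitely generated. Where $L\ge0$, the bounds $|\sS(\tau)|\le\tau$ and \eqref{eq:apriori} would give an error $T^{-1/2}\log^2T$. The next two lemmas remove the logarithms. The first shows that the forcing term is integrable, whatever the Diophantine nature of the starting point.

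\begin{lem}\label{lem:source}
There is a function $q\in L^1(0,\infty)$ with $|Q_\Phi(u)|\le q(u)|\Phi|_3$ for all smooth vectors $\Phi$.
\end{lem}

\begin{proof}
Only $\vf=f$ needs proof. Split the integral defining $f_{HY\Phi}(u)$ into unit intervals. Using \eqref{eq:Wavg} for $x\le e^u$ and \eqref{eq:perp} beyond, we get
\[
|f_{HY\Phi}(u)|\ll|\Phi|_3\Big(1+\sum_{1\le j\le e^u}j^{-1}(je^{-u})^{-1/4}\Big)\ll e^{u/4}|\Phi|_3 .
\]
Likewise $|h_{Y\Phi}(u)|\ll e^{u/4}|\Phi|_1$. Both are integrable against $e^{-u/2}$. It remains to treat $e^{-u/2}Y\Phi(g_u)$, where $g_u=n_1a_{e^{-u}}$. Outside the cusp horoballs we have $W(g_u)\ll e^{u/4}$, which suffices.

Suppose that the geodesic $g_ui$ enters the cusp horoball $\sigma\{y>1\}$ at time $u_0$. During this visit write $u=u_0+v$ and $g_u=\sigma n_xa_yk$. By \eqref{eq:cusp}, we may replace $Y\Phi$ by $Y\Phi^\sigma$ at a cost of $O(|\Phi|_2)$. Consider the nilpotent element
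\[
Z_u:=\Ad(g_u^{-1}\sigma)X=y^{-1}\Ad(k^{-1})X .
\]
Since $g_u=g_{u_0}\exp(-vH)$, there are constants $c_X,c_H,c_Y$ with
\[
Z_u=c_Xe^vX+c_HH+c_Ye^{-v}Y,\qquad c_H^2=-4c_Xc_Y .
\]
The off-diagonal entries of $\Ad(k_\theta^{-1})X$ are $\cos^2\theta$ and $-\sin^2\theta$. Therefore
\[
1/y=|c_X|e^v+|c_Y|e^{-v}.
\]
At $v=0$ the height $y$ equals $1$ and is increasing, so $|c_Y|\ge1/2$. Setting $p=e^v|c_X/c_Y|^{1/2}$, we find $y\asymp e^v/(1+p^2)$.

The function $\Phi^\sigma$ does not depend on $x$, so $(Z_u\Phi^\sigma)(g_u)=0$. Hence, at $g_u$,
\[
|Y\Phi^\sigma|\le p^2|X\Phi^\sigma|+2p|H\Phi^\sigma| .
\]
Every first derivative of $\Phi^\sigma$ is $O(y^{1/2}|\Phi|_1)$. Combining the two bounds,
\[
e^{-u/2}|Y\Phi^\sigma(g_u)|\ll e^{-u/2}y^{1/2}\min(1,p)|\Phi|_1\ll e^{-u_0/2}\min(p,1/p)|\Phi|_1 .
\]
The integral of $\min(p,1/p)$ over $v\in\R$ is at most $2$; if $c_X=0$, the integrand is zero. Successive entry times $u_0$ differ by at least $1$, so the sum over all visits converges.
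\end{proof}

\begin{lem}\label{lem:threshold}
Let $\Psi_+=\bo_{(0,\infty)}(L)\Psi$. Then $\sup_{\tau\ge0}|\sS(\tau)\Psi_+|_3\ll\cS(\Psi)$.
\end{lem}

\begin{proof}
Functions of $L$ commute with derivatives, so it is enough to bound $|\sS(\tau)\Psi_+|_0$. We expand $\Psi$ into types. Integration by parts in $K$ shows that a fixed power of the type is absorbed by increasing $k_0$. So assume that $\Psi$ has type $n$ and that $\|e^{D/4}\Psi\|_2+\cS_2(\Psi)\le1$. Write $U\prec V$ if $|U|\ll(1+|n|)^CV$ for an absolute constant $C$. We must show that $\sS(\tau)\Psi_+\prec W$, uniformly in $\tau$.

\emph{The spectral density for type $0$.} By self-adjointness, $R(s)$ has a pole of order at most two at $s=1/2$. So by (S2),
\[
\Pi(r):=\frac{ir}\pi\big(R(\tfrac12+ir)-R(\tfrac12-ir)\big)
\]
is even and holomorphic in a disk $|r|\le2r_0<1/4$, chosen so that $R(\frac12+ir)$ has no pole there except possibly at $r=0$. Its range consists of solutions of $LU=r^2U$. By Stone's formula, $\Pi(r)\,dr$ is the spectral measure of $\sqrt L$ on $(0,r_0]$, for vectors in $e^{-D/4}L^2(M)$.

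\emph{Passage to type $n$.} For $\rho\ge1$, define an operator from type $n$ to type $0$, and its adjoint, by
\[
B\Psi(g)=\int_K\Psi(gka_{e^\rho})\,dk,\qquad B^*U(g)=\int_KU(gk_\theta a_{e^{-\rho}})e^{-2in\theta}\,dk_\theta .
\]
They commute with functions of $L$. In the principal series with $L=r^2$, the operator $B^*B$ acts by the squared modulus of a matrix coefficient, namely by $\beta(r)=I_n(r)I_n(-r)$, where
\[
I_n(r)=\frac1{2\pi}\int_{-\pi}^\pi(\cosh\rho-\sinh\rho\cos\theta)^{-1/2-ir}\cos n\theta\,d\theta .
\]
Since $\cosh\rho-\sinh\rho\cos\theta\asymp e^{-\rho}+e^\rho\theta^2$, we have, with absolute constants,
\[
I_0(0)\gg\rho e^{-\rho/2},\qquad I_0(0)-I_n(0)\ll e^{-\rho/2}\log(2+|n|).
\]
Take $\rho$ to be a large absolute multiple of $\log(2+|n|)$. Then $e^\rho\prec1$ and $\beta(0)\ge e^{-\rho}$. Also $|\beta^{(j)}(r)|\le(2\rho)^j$ for real $r$. Thus $\beta\ge e^{-\rho}/2$ for $|r|\le r_1:=\min(r_0,e^{-\rho}/(4\rho))$.

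The part of $\sS(\tau)\Psi_+$ with $\sqrt L>r_1$ is $O(W/r_1)\prec W$, by \eqref{eq:Sob}. The remaining part is
\begin{equation}\label{eq:low}
\int_0^{r_1}\frac{\sin\tau r}r\,\Psi_r\,dr,\qquad\text{where }\ \Psi_r:=\beta(r)^{-1}B^*\Pi(r)B\Psi .
\end{equation}
The function $\Psi_r$ is even in $r$, and $L\Psi_r=r^2\Psi_r$. We have $\|e^{D/4}B\Psi\|_2\le e^{\rho/4}$. Apply local elliptic estimates to the eigenfunction $\Pi(r)B\Psi$, and Cauchy's formula in $r$. By \eqref{eq:W}, applying $B^*$ costs only a power of $e^\rho$. We obtain
\begin{equation}\label{eq:Psir}
\partial_r^j\sD\Psi_r\prec e^{D/4}m^{1/2}\qquad(j\le2,\ \ord\sD\le1,\ |r|\le r_1).
\end{equation}

\emph{Estimation of \eqref{eq:low}.} Since the sine integral is bounded, writing $c(r)=c(0)+O(r\|c\|_{C^1})$ gives
\begin{equation}\label{eq:sine}
\int_0^{r_1}c(r)\frac{\sin\tau r\,\cos ur}r\,dr\ll\|c\|_{C^1},
\end{equation}
uniformly in $\tau$ and $u$. Outside the cusp horoballs the right side of \eqref{eq:Psir} is $O(W)$, and \eqref{eq:sine} with $u=0$ gives the required bound.

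Inside a cusp horoball write $g=\sigma n_xa_yk$ and $y=e^u$. By \eqref{eq:cusp} and \eqref{eq:Psir}, the difference $\Psi_r-\Psi_r^\sigma$ and its $r$-derivative are $\prec y^{-1/4}$, so \eqref{eq:sine} again applies. The differential equation in \eqref{eq:cusp} shows that
\[
\Psi_r^\sigma(g)=y^{1/2}\Big(c_1(r)\cos ur+c_2(r)\frac{\sin ur}r\Big).
\]
Here $c_1,c_2$ are even, and depend on $k$ only through a factor of modulus one. Their $C^2$ norms are $\prec1$, by \eqref{eq:Psir} at $y=1$. By \eqref{eq:sine}, the term with $c_1$ contributes $\prec y^{1/2}$ to \eqref{eq:low}.

To handle $c_2$, note that $\int_0^{r_1}\Psi_r\,dr$ is a spectral projection of $\Psi$, and so lies in $L^2$. Its constant term is $y^{1/2}(\frac\pi2c_2(0)+o(1))$ as $y\to\infty$. This is square-integrable against $dy/y^2$ only if $c_2(0)=0$. By evenness, $c_2(r)\prec r^2$. So this term also contributes $\prec y^{1/2}\ll W$.
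\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (S2) we can write
\[
\Psi=\Psi_{disc}+\sum_{j=0}^J\Psi_j+\Psi_*+\Psi_+ .
\]
Here $\Psi_{disc}\in\bigoplus\cD_\ell$, while $\Psi_j$ and $\Psi_*$ lie in $\cH_{sph}$ and have eigenvalues $s_j(1-s_j)$ and $1/4$.

Lemma \ref{lem:eigen} gives $F_{\Psi_{disc}}\ll\cS(\Psi)$. Inserting Lemmas \ref{lem:source} and \ref{lem:threshold} into \eqref{eq:Duh}, and using $|\sC(t)|\le1$ where $L>0$, gives $F_{\Psi_+}\ll\cS(\Psi)$. For $s_j<1$ we apply Lemma \ref{lem:eigen} to $\Psi_j$, with $\kappa=s_j-1/2$. In the lattice case $\Psi_0$ is the constant $\mu(\Psi)$, for which $f=0$ and $h=\mu(\Psi)$.

The component $\Psi_*$ occurs only for lattices. By \eqref{eq:cusp}, its constant terms are combinations of $y^{1/2}$ and $y^{1/2}\log y$, so square-integrability forces them to vanish. Thus $h_{\Psi_*}=0$. By \eqref{eq:cusp} and \eqref{eq:Sob}, the derivatives of $\Psi_*$ of order at most two are $O(\cS_5(\Psi))$ everywhere. With \eqref{eq:perp}, this gives $Q_{\Psi_*}(u)\ll(1+u)e^{-u/2}\cS_5(\Psi)$ for $\vf=f$. Integrating $F''_{\Psi_*}=Q_{\Psi_*}$ twice,
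\[
F_{\Psi_*}(t)=\nu_*(\Psi)\,t+O(\cS_5(\Psi)),\qquad\nu_*(\Psi):=F_{\Psi_*}'(0)+\int_0^\infty Q_{\Psi_*}(u)\,du .
\]

Altogether, there are distributions $\alpha_j^f,\alpha_j^h$ with
\begin{align*}
f_\Psi(t)&=\sum_{s_j<1}\alpha_j^f(\Psi)e^{(s_j-1)t}+\nu_*(\Psi)\,te^{-t/2}+O(\cS(\Psi)e^{-t/2}),\\
h_\Psi(t)&=\mu(\Psi)+\sum_{s_j<1}\alpha_j^h(\Psi)e^{(s_j-1)t}+O(\cS(\Psi)e^{-t/2}).
\end{align*}
By \eqref{eq:Eis} and \eqref{eq:strip},
\[
\mu_{T,\mathfrak S}(\Psi)=\mu(\Psi)\log T+\mu_{\widetilde{Eis}}(\Psi)-\int_{\log T}^\infty\big(h_\Psi(u)-\mu(\Psi)\big)\,du,
\]
where $\mu=0$ and $\mu_{\widetilde{Eis}}=\mu_{Eis}$ in the thin case. The theorem now follows from \eqref{eq:split}, with $\nu_j=\alpha_j^f-\alpha_j^h/(1-s_j)$.
\end{proof}

\section{Arbitrary Groups: Proof of Theorem \ref{thm:all}}\label{sec:all}

By \eqref{eq:split} and Proposition \ref{prop:soft}, for every $\G$ we have
\begin{equation}\label{eq:o1}
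\mu_T(\Psi)=\mu_{T,\mathfrak S}(\Psi)+o(1).
\end{equation}
If $E(i,1)<\infty$, then $E(z,1)$ is locally bounded. Unfolding shows that $\mu_{Eis}(|\Psi|)<\infty$, and so $\mu_{T,\mathfrak S}(\Psi)\to\mu_{Eis}(\Psi)$. The difference $\mu_{Eis}(\Psi)-\mu_{T,\mathfrak S}(\Psi)$ equals $\int_{\log T}^\infty h_\Psi$. Hence \eqref{eq:delta} follows from \eqref{eq:split} and Proposition \ref{prop:soft}.

It remains to prove \eqref{eq:all} for $\mu_{T,\mathfrak S}$. Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Put
\[
e_T(z):=\frac1\omega\sum_{\gamma\in\G_\infty\bk\G}w_T(\Im\gamma z),\qquad w_T(y):=y\big(\chi(Ty)-\chi(y)\big).
\]
This is a non-negative function in $C_c^\infty(M)$. Although it may tend to infinity with $T$, its gradient does not.

\begin{lem}\label{lem:grad}
Uniformly in $T\ge2$, we have $|\nabla e_T|\ll m$. Consequently $|e_T(z)-e_T(i)|\ll e^{d(z,i)}$.
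\end{lem}

\begin{proof}
The function $y^2w_T''(y)$ is $O(y)$ and is supported in $[1/T,2/T]\cup[1,2]$. By \eqref{eq:count} and by unfolding, respectively,
\[
\|\Delta e_T\|_\infty\ll1,\qquad\|\Delta e_T\|_{L^1(M)}\ll1 .
\]
We use the standard truncation argument for equations with $L^1$ data. For $0\le a\le b$, pair $\Delta e_T$ with the compactly supported Lipschitz function $\min(\max(e_T-a,0),b-a)$. This gives
\[
\int_{\{a<e_T<b\}\subset M}|\nabla e_T|^2\,dz\ll b-a .
\]
Let $\Lambda=\sup|\nabla e_T|/m$, which is finite. Let $\Omega\subset\bH$ be the closed disk of radius $1/2$ about $z$, and take $a,b$ to be the extreme values of $e_T$ on $\Omega$. By \eqref{eq:W}, $b-a\ll\Lambda m(z)$. The gradient vanishes almost everywhere on level sets, and $\Omega\to M$ has multiplicity at most $m(z)$. Hence $\int_\Omega|\nabla e_T|^2\ll\Lambda m(z)^2$. The interior gradient estimate for Poisson's equation now gives
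\[
|\nabla e_T(z)|\ll\|\nabla e_T\|_{L^2(\Omega)}+\|\Delta e_T\|_\infty\ll\Lambda^{1/2}m(z)+1 .
\]
Thus $\Lambda\ll\Lambda^{1/2}+1$, that is, $\Lambda\ll1$. For the last claim, integrate along the geodesic from $i$ to $z$ and use \eqref{eq:W}.
\end{proof}

For a coset $\G_\infty\gamma$, write $\gamma=n_xa_{y_\gamma}k_\gamma$, so that $y_\gamma=\Im\gamma i\ll1$. Let $\lambda_T$ be the measure on $K$ which places mass $y_\gamma/\omega$ at $k_\gamma$, for each coset with $y_\gamma>1/T$. Its total mass is $\cE(T)$.

\begin{lem}\label{lem:Fourier}
For $n\ne0$, we have $\int_Ke^{2in\theta}\,d\lambda_T(k_\theta)\ll|n|$, uniformly in $T$.
\end{lem}

\begin{proof}
The Poisson integral of $\lambda_T$ is
\[
U_T(z):=\int_K\Im(kz)\,d\lambda_T(k)=\frac1\omega\sum_{y_\gamma>1/T}\Im\gamma z .
\]
With $d=d(z,i)$, we have $e^{-d}\le\Im(\gamma z)/y_\gamma\le e^d$. So a coset contributes equally to $U_T(z)$ and $e_T(z)$, unless $\Im\gamma z\ge1$ or $e^{-d}/T\le\Im\gamma z\le2e^d/T$. By \eqref{eq:count}, there are $O(1)$ cosets of the first kind, each contributing $O(e^d)$. The remaining exceptions fall into $O(1+d)$ dyadic ranges of $\Im\gamma z$ below $1$, each contributing $O(1)$. With Lemma \ref{lem:grad}, we obtain
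\[
U_T(z)-U_T(i)\ll e^{d(z,i)}.
\]
In the disk model centered at $i$, this bound is $O(1/(1-\varrho))$ on the circle of radius $\varrho$. The Fourier coefficients of $U_T$ on that circle are, in modulus, $\varrho^{|n|}$ times those of $\lambda_T$. Take $\varrho=1-1/(2|n|)$.
\end{proof}

Now write $\Psi(g)=\sum_{\gamma\in\G}\psi(\gamma^{-1}g)$ with $\psi\in C_c^\infty(G)$, and put
\[
\psi^\flat(k):=\int_\R\int_0^\infty\psi(k^{-1}n_xa_y)\,\frac{dy}y\,dx .
\]
This function is smooth on $K$. In the coordinates $g=k^{-1}n_xa_y$, Haar measure is $dk\,dx\,dy/y$, so $\int_K\psi^\flat=\int_{\G\bk G}\Psi$. Unfolding and rescaling $x$ and $y$ by $y_\gamma$ gives
\[
\mu_{T,\mathfrak S}(\Psi)=\frac1\omega\sum_{\gamma\in\G_\infty\bk\G}y_\gamma\int_\R\int_{1/(Ty_\gamma)}^\infty\psi(k_\gamma^{-1}n_xa_y)\,\frac{dy}y\,dx .
\]
Since $\psi$ has compact support, there is a $C=C(\psi)>1$ such that the double integral equals $\psi^\flat(k_\gamma)$ for $Ty_\gamma>C$, and vanishes for $Ty_\gamma<1/C$. By \eqref{eq:count}, the cosets in between contribute $O_\psi(1)$. Expanding $\psi^\flat$ in a Fourier series and using Lemma \ref{lem:Fourier}, we conclude that
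\[
\mu_{T,\mathfrak S}(\Psi)=\int_K\psi^\flat\,d\lambda_T+O_\psi(1)=\cE(T)\int_{\G\bk G}\Psi\,dg+O_\psi(1).
\]
This proves Theorem \ref{thm:all}.\qed

\section{Optimality and Non-Convergence: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\Psi\in C_c^\infty(M)$. For the ray starting at $\bx_0a_\xi$, the value $\mu_T(\Psi)$ differs by $O(\|\Psi\|_\infty T^{-2})$ from
\[
I_\xi(T):=\int_\xi^\infty\Psi(x+ix/T)\,\frac{dx}x .
\]
For a bounded function $w$ with compact support in $(0,\infty)$, put
\[
Z(w,s):=\int_\bH w(x)\,y^s\,\Psi(z)\,dz .
\]
The substitution $y=x/T$ gives
\begin{equation}\label{eq:Mellin}
\int_0^\infty\Big(\int_0^\infty w(x)\Psi(x+ix/T)\frac{dx}x\Big)T^{-s}\,dT=Z(wx^{-s},s).
\end{equation}
This holds for $\Re s>1$. If $w,\Psi\ge0$, it holds for all real $s$, with both sides possibly infinite. The inner integral vanishes for small $T$, since $\Psi$ vanishes high in the cusp.

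\subsection{The Lattice Case}

Let $s_*\ne1,1/2$ be a pole of $R(s)$ with $\Re s_*>1/4$. By density, we can choose $\Psi\in C_c^\infty(M)$ such that $R(s)\Psi$ has a pole at $s_*$.

\begin{lem}\label{lem:pole}
For $w\in C_c^\infty(0,\infty)$, the function $Z(w,s)$ continues meromorphically to $\Re s>1/4$. Every open interval $V\subset(0,\infty)$ supports a $w$ for which $s_*$ is a pole.
\end{lem}

\begin{proof}
Let $\chi_1(y)$ be a smooth function which vanishes for large $y$, and equals $1$ on an interval $(0,y_1]$, where $\Psi=0$ above height $y_1$. Put
\[
q_{w,s}:=(\Delta-s(1-s))\big(w(x)\chi_1(y)y^s\big).
\]
Its support is bounded in the Euclidean sense, and it equals $-w''(x)y^{s+2}$ for $y<y_1$. By (S2) and elliptic regularity, $R(s)\Psi$ and its hyperbolic gradient are $O(e^{D/4}m^{1/2})$, hence $O(y^{-3/4})$ as $y\to0$. This holds locally uniformly in $s$ away from poles. For $\Re s>2$, Green's formula gives
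\[
Z(w,s)=\int_\bH(R(s)\Psi)\,q_{w,s}\,dz,
\]
and the right side provides the continuation.

Let $\phi\ne0$ be the leading Laurent coefficient of $R(s)\Psi$ at $s_*$. It is a $\G$-invariant eigenfunction to which (S4) applies. Its boundary distribution $\mathcal T$ has non-empty, closed, $\G$-invariant support. As $\G$ is a lattice, this support is the whole circle. We claim that
\begin{equation}\label{eq:Green}
\int_\bH P(z,\zeta)^s\,q_{w,s}(z)\,dz=2\sqrt\pi\,\frac{\Gamma(s+1/2)}{\Gamma(s)}\,w(\zeta)\qquad(\Re s>0),
\end{equation}
where $\Gamma(\cdot)$ is the gamma function. For $\Re s>1$, Green's formula expresses the left side as
\[
\lim_{y\to0}\int_\R w(x)\big(sy^{s-1}P^s-y^s\partial_yP^s\big)\,dx=(2s-1)\,w(\zeta)\int_\R(1+x^2)^{-s}dx,
\]
which is the right side. Both sides are holomorphic in $\Re s>0$, and the claim follows.

After multiplication by $(1+\zeta^2)^s$, the integral in \eqref{eq:Green} converges in $C^\infty(\R\cup\{\infty\})$. Indeed, for bounded $\zeta$ derivatives in $\zeta$ can be moved onto $w$, and near $\zeta=\infty$ the kernel and its derivatives are $O(y^{\Re s})$. We may therefore apply $\mathcal T$ under the integral sign. It follows that $\int_\bH\phi\,q_{w,s_*}\,dz$ is a non-zero multiple of $\mathcal T((1+\zeta^2)^{s_*}w)$. This is non-zero for some $w$ supported in $V$, and then $Z(w,s)$ has a pole at $s_*$.
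\end{proof}

Let $\mathcal F$ consist of the functions $\log T$, $1$, $T^{s_j-1}$ $(1\le j\le J)$ and $T^{-1/2}\log T$, with $T^{s_*-1}$ omitted if it is in this list. For an integer $l\ge1$, let $\mathcal C_l$ be the set of functions on $[2,\infty)$ of the form
\[
\sum_{U\in\mathcal F}c_UU(T)+\mathcal R(T),\qquad|c_U|\le l,\quad|\mathcal R(T)|\le l\,T^{\Re s_*-1-1/l}.
\]
It is convex, balanced, and closed under pointwise limits. So $\Xi_l:=\{\xi:I_\xi\in\mathcal C_l\}$ is closed in $(0,\infty)$.

Suppose that $\Xi_l$ contains an open interval $V$, which we may take relatively compact in $(0,\infty)$. For $w\in C_c^\infty(V)$, the inner integral in \eqref{eq:Mellin} equals $\int w'(\xi)I_\xi(T)\,d\xi$, and so lies in $\|w'\|_1\mathcal C_l$. Hence $Z(wx^{-s},s)$ continues meromorphically to $\Re s>\Re s_*-1/l$. Its poles come only from the functions in $\mathcal F$, and away from them it is locally uniformly $O(\|w'\|_1)$. This bound allows us to replace $w$ by the holomorphic family $wx^s$. So $Z(w,s)$ is regular at $s_*$ for every such $w$, contradicting Lemma \ref{lem:pole}. Thus $\bigcup_l\Xi_l$ is meagre.

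Apply this with $s_*=s_1,\dots,s_J$, and with each of the countably many non-real poles in $\Re s>1/4$. Let $\xi$ avoid all the resulting meagre sets. If $\nu_j$ vanished, then \eqref{eq:lat} would put $\xi$ in some $\Xi_l$ for $s_*=s_j$. Given $0<\vep<1/4$, use (S3) to choose a non-real pole with $\Re s_*>1/2-\vep$. If the remainder for the associated $\Psi$ were $O(T^{-1/2-\vep})$, then again $\xi$ would lie in some $\Xi_l$. This proves (1).

\subsection{The Convergent Case}

Suppose that the estimate in (2) holds, with some $\eta>1-\delta$, at two points $\xi_1$ and $\xi_2\ge\xi_1+\omega$. We may assume $\eta<1/2$. Subtracting the two estimates gives
\[
\int_{\xi_1}^{\xi_2}\Psi(x+ix/T)\,\frac{dx}x=O(T^{-\eta}).
\]
Choose $s\in(1-\eta,\delta)$, and apply \eqref{eq:Mellin} with $w=\bo_{[\xi_1,\xi_2]}$. The left side is finite. The interval contains a full period, so unfolding gives $\int_M\Psi\,E(\cdot,s)\,dz<\infty$. But $1/2<s<\delta$, so the series $E(z,s)$ diverges everywhere, by \S\ref{sec:geom}. This contradiction proves (2).

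\subsection{A Surface on Which the Secondary Term Oscillates}

The example is in the spirit of recurrent Markov chains whose potential kernel fails to converge; cf.\ \cite{Ore64}.

Let $\ell=(\ell_j)_{j\in\Z}$ with $\ell_j\in[0,1]$ and $\ell_0=\ell_1=\ell_2=1$. Let $P_j$ be the pair of pants with one cusp and geodesic boundaries of lengths $\ell_j$ and $\ell_{j+1}$, where length $0$ means a further cusp. Glue the $P_j$ in a chain without twisting, and let $M(\ell)$ be the component containing $P_0\cup P_1$. The lengths are bounded above, so $M(\ell)$ is complete by the collar lemma.

Fix a ray in $P_0$ going into its cusp. Fix a smooth function $v$ which equals $0$ on $P_j$ for $j\le0$ and $1$ on $P_j$ for $j\ge2$, with $dv$ compactly supported in the interior of $P_1$. These choices are made independently of $\ell$. Then $\Psi:=\Delta v$ has compact support and integral zero. By \eqref{eq:cusp} and integration by parts,
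\[
\mu_{T,\mathfrak S}(\Psi)=-\int_{1/T}^\infty y\,\partial_y^2\big(v^N(a_y)\big)\,dy=h_{Hv}(\log T)-h_v(\log T).
\]
Suppose that $\ell_{-p}=\ell_q=0$ and that the lengths in between are positive. Then $M(\ell)$ consists of $p+q$ pairs of pants, each of area $2\pi$, and $v$ is a smooth vector. By \eqref{eq:o1} and Proposition \ref{prop:soft},
\begin{equation}\label{eq:pq}
\lim_{T\to\infty}\mu_T(\Psi)=-\mu(v)=-\frac{q+O(1)}{p+q}.
\end{equation}

For fixed $T$, the number $\mu_T(\Psi)$ is continuous in $\ell$ for the product topology. Indeed, outside a compact parameter interval independent of $\ell$, the shear lies in the cusp of $P_0$, where $\Psi=0$. On the remaining arc we use the standard continuity of the pants construction: as $\ell$ converges, the pointed surfaces converge smoothly on compact sets, also when some lengths tend to $0$. Hence the sets
\begin{align*}
O_k^+&:=\{\ell:\mu_T(\Psi)>-1/3\text{ for some }T>k\},\\
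O_k^-&:=\{\ell:\mu_T(\Psi)<-2/3\text{ for some }T>k\}
\end{align*}
are open.

Each of them is dense in the Baire space of sequences with all $\ell_j>0$. To see this, prescribe finitely many positive coordinates. Choose $-p$ and $q$ beyond them, with $q/p$ very small for $O_k^+$ and very large for $O_k^-$. Set $\ell_{-p}=\ell_q=0$ and keep all other lengths positive. By \eqref{eq:pq}, this sequence lies in the required set. By openness it stays there when $\ell_{-p}$ and $\ell_q$ are made slightly positive.

By Baire's theorem, some positive sequence $\ell$ lies in every $O_k^\pm$. The group uniformizing $M(\ell)$ is infinitely generated, and
\[
\liminf_{T\to\infty}\mu_T(\Psi)\le-2/3<-1/3\le\limsup_{T\to\infty}\mu_T(\Psi).
\]
This proves (3), and with it Theorem \ref{thm:sharp}.\qed

\end{document}
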